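\documentclass[11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{Thm}[prop]{Theorem}
\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fh}{\mathrm{h}_{\mathrm{F}}}
\newcommand{\muess}{\mu_{\mathrm{F}}^{\mathrm{ess}}}
\newcommand{\muab}{\mu_{\mathrm{F}}^{\mathrm{ab}}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\disc}{disc}

\title{Faltings' height near its essential minimum:\\ abelian fields, discriminants and the sixth decimal}
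\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burgos Gil, Menares and Rivera-Letelier proved that the stable Faltings height of elliptic curves has at least two values below its essential minimum. We solve the corresponding problem completely over the maximal abelian extension of $\Q$. There we compute the essential minimum exactly and show that infinitely many values lie below it. They are taken precisely at $j=0$ and at the roots of unity whose order has an even number of distinct prime factors.

Over $\overline{\Q}$ we show that the essential minimum is $-0.748623\ldots$, with upper and lower bounds sharper than those previously found by numerical experiment. We also determine the third minimum and decide, for every order except $14$, which roots of unity lie below the essential minimum. Finally, we show that a non-integral $j$-invariant can lie below it only if its degree exceeds $10^{500}$.

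The upper bounds come from spreading Galois orbits over small circles whose radii are governed by discriminants.
\end{abstract}

\section{Introduction}

This article is about the bottom of the set of values of the stable Faltings height of elliptic curves. The main theorem of \cite{BMR} exhibits two isolated values before the essential minimum. One would like to know all such values, and the essential minimum itself. We achieve this for elliptic curves over abelian number fields, where the isolated values form an infinite sequence. Over arbitrary number fields we obtain partial answers, which sharpen both main theorems of \cite{BMR}.

We use the normalization of \cite{BMR}. Let $\Delta(\tau)=q\prod_{n\ge1}(1-q^n)^{24}$ with $q=e^{2\pi i\tau}$, and define $\ghyp\colon\C\to\R$ by
$$\ghyp(j(\tau)):=-\log\left((4\pi\Im\tau)^6|\Delta(\tau)|\right).$$
Let $\alpha$ be an algebraic number of degree $d$, and let $P_\alpha\in\Z[z]$ be its minimal polynomial, with leading coefficient $a\ge1$. The stable Faltings height of an elliptic curve with $j$-invariant $\alpha$ is
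\begin{equation}\label{e:height}
\Fh(\alpha)=\frac{1}{12d}\Big(\log a+\sum_{P_\alpha(z)=0}\ghyp(z)\Big),
\end{equation}
see \cite[Section~3]{BMR}. The \emph{essential minimum} $\muess$ is the infimum of the numbers $\theta$ such that $\Fh(\alpha)\le\theta$ for infinitely many $\alpha\in\overline{\Q}$.

Denote by $\zeta_n$ a primitive root of unity of order $n$, by $\Phi_n$ its minimal polynomial, and by $\beta$ a root of
$$P_8(z):=z^8-2z^7+2z^6-z^5+z^4-z^3+z^2-z+1.$$

\begin{theo}\label{t:main}
We have
$$-0.74862325<\muess<-0.748623$$
and
$$\Fh(0)<\Fh(1)<\Fh(\zeta_6)<\Fh(\zeta_{10})<\Fh(\beta)<\muess.$$
Moreover, every algebraic number $\alpha\ne0,1,\zeta_6^{\pm1}$ satisfies $\Fh(\alpha)\ge\Fh(\zeta_6)+6\cdot10^{-8}$.
\end{theo}

Now let $\Qab$ be the maximal abelian extension of $\Q$, and put
$$\muab:=\frac1{12}\int_0^1\ghyp(e^{2\pi it})\dd t=-0.7486221\ldots$$

\begin{theo}\label{t:abelian}
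The essential minimum of the restriction of $\Fh$ to $\Qab$ is $\muab$, and the values of this restriction below $\muab$ form an infinite sequence converging to $\muab$. More precisely:
\begin{enumerate}
\item If the number of distinct prime factors of $n\ge1$ is even, then $\Fh(\zeta_n)<\muab$. If it is odd, then $\Fh(\zeta_n)>\muab$. As $n\to\infty$, we have $\Fh(\zeta_n)\to\muab$.
\item If $\alpha\in\Qab$ is neither zero nor a root of unity, then $\Fh(\alpha)>\muab+10^{-6}$.
\end{enumerate}
\end{theo}

The estimates behind Theorem~\ref{t:main} have the following consequences.

\begin{coro}\label{c:consequences}
If $n\notin\{1,6,10,14\}$, then $\Fh(\zeta_n)>\muess$.

If $\Fh(\alpha)\le\muess$, then $\alpha$ is an algebraic integer or has degree greater than $10^{500}$.
\end{coro}

Deligne \cite{Del} identified $\Fh(0)$ as the minimum of $\Fh$, and L\"obrich \cite{Lob} proved that it is isolated. Theorem~1 of \cite{BMR} says that $\Fh(1)$ is the second minimum and is smaller than $\muess$. The same paper proves
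$$-0.748629\le\muess\le-0.748622,$$
and these are still the bounds recorded in \cite{BMQS}. It also proves Corollary~\ref{c:consequences} with the additional exceptions $n=15,22$, and with the degree bound $10520$. Computer experiments reported in \cite{BMR} single out $\zeta_6$ and $\zeta_{10}$ as the third and fourth minima, find the number $\beta$, and suggest
$$-0.74862345\le\muess\le-0.74862278.$$
Theorem~\ref{t:main} improves both of these experimental bounds.

More recently, Burgos Gil, Menares, Qu and Sombra \cite{BMQS} showed that $\muess$ is the value of an infinite linear program, and that the values of $\Fh$ are dense in $[\muess,\infty)$. Their work builds on a theorem of Smith \cite{Smi} and of Orloski and Sardari \cite{OS}, which we also use.

We have not been able to decide whether $\Fh$ takes finitely or infinitely many values below $\muess$ on the whole of $\overline{\Q}$. The order $14$ also remains open, because $\Fh(\zeta_{14})\approx-0.74862317$ lies inside the interval of Theorem~\ref{t:main}.

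Let us describe the proofs and the organization of the paper. It is convenient to work with a cube root $w$ of the $j$-invariant and to rescale the height. Put
$$N:=\Big(\frac{\sqrt3}{\pi}\Gamma\Big(\frac13\Big)^2\Big)^6=3837.227\ldots,$$
$$A_0:=\Fh(0)-\frac1{4N^2}=-0.7487525024\ldots,\qquad A_1:=\frac{N+1}{2N^2}=1.303363\ldots\cdot10^{-4},$$
and define $G$, $\hh$ and $\lambda$ by
$$\tfrac1{12}\ghyp(w^3)=A_0+A_1G(w),\qquad \Fh=A_0+A_1\hh,\qquad \muess=A_0+A_1\lambda.$$
In Section~\ref{s:modular} we use a hypergeometric formula for $\ghyp$ to compare $G$ with the polynomial
$$V(w):=|w|^2-\varepsilon\Re(w^3),\qquad\varepsilon:=0.0461.$$
We write $x_+=\max\{x,0\}$.

\begin{propalph}\label{p:approx}
The function $G$ has the following properties.
\begin{enumerate}
\item If $0.9\le|w|\le1.13$, then $|G(w)-V(w)|\le7\cdot10^{-5}$.
\item If $|w|\le2$, then $G(w)\ge V(w)-5.4\cdot10^{-5}-0.0044\,(|w|-1.12)_+\ge V(w)-0.004$.
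\item If $|w|\ge2$, then $G(w)\ge1.98+2.3\log|w|$.
\item On $|w|\le3$ the function $G$ is smooth and $\partial_w\partial_{\bar w}G\le1.03$.
\end{enumerate}
\end{propalph}

The lower bound for $\muess$ is proved in Section~\ref{s:lower}. We add an energy inequality to Smyth's method of auxiliary polynomials. This idea is due to Orloski, Sardari and Smith \cite{OSS}, who applied it to the trace problem, and it has its roots in work of Schur and Siegel. For the potential $V$, all the integrals can be computed in closed form.

The upper bound is proved in Section~\ref{s:upper}. In \cite{BMR} it came from a single circle of capacity one. We combine instead eight measures, five of which are carried by small circles around Galois orbits of small height. The larger the discriminant of an orbit, the smaller these circles may be. Applied to a single orbit, this idea gives the following inequality.

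\begin{propalph}\label{p:disc}
For every nonzero algebraic number $\alpha$ of degree $d$,
$$\Fh(\alpha)\ge\muess-1.5\cdot10^{-5}\,|\disc P_\alpha|^{-2/d}.$$
\end{propalph}

Theorem~\ref{t:abelian} is proved in Section~\ref{s:abelian}, which depends only on Section~\ref{s:modular}. In Section~\ref{s:disc} we prove Proposition~\ref{p:disc} and complete the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:consequences}.

\section{Modular ingredients}\label{s:modular}

Throughout, $z=w^3$, and $O^*(X)$ denotes a quantity of absolute value at most $X$.

\subsection{A hypergeometric formula}

Put
$$F_1(x):={}_2F_1\left(\tfrac1{12},\tfrac1{12};\tfrac23;x\right)=\sum_{k\ge0}u_kx^k,\qquad
F_2(x):={}_2F_1\left(\tfrac5{12},\tfrac5{12};\tfrac43;x\right)=\sum_{k\ge0}v_kx^k.$$
Both sequences of coefficients are positive and decreasing, and
$$u_0=v_0=1,\quad u_1=\tfrac1{96},\quad v_1=\tfrac{25}{192},\quad u_2<0.00367,\quad v_2<0.056.$$

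\begin{lemm}\label{l:hyper}
For $|z|<1728$ and $x=z/1728$,
$$\ghyp(z)=\ghyp(0)-6\log\Big(|F_1(x)|^2-\frac{|z|^{2/3}}{N}|F_2(x)|^2\Big).$$
\end{lemm}

\begin{proof}
Let $\eta$ be Dedekind's function and let $\rho=e^{\pi i/3}$. The classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$, see \cite[Section~5.4]{Zag}, shows that $\eta^2=E_4^{1/4}j^{-1/12}$, as a function of $x=j/1728$, solves the hypergeometric equation with parameters $(\frac1{12},\frac1{12};\frac23)$. By modularity, so does $\tau\eta^2$. Near $\tau=\rho$ the function $x^{1/3}$ is a local coordinate, and $F_1(x)$ and $x^{1/3}F_2(x)$ form a basis of solutions.

The solution $(\tau-\rho)\eta^2$ vanishes at $\rho$, so it is a multiple of $x^{1/3}F_2$. Since $(\eta^2)'=\frac{\pi i}{6}E_2\eta^2$ and $E_2(\rho)=2\sqrt3/\pi$, the solution $(\tau-\bar\rho)\eta^2$ has derivative zero at $\rho$, so it is a multiple of $F_1$. By \cite[Lemma~4.3]{BMR} we have $|j(\tau)|\sim N^{3/2}\left|\frac{\tau-\rho}{\tau-\bar\rho}\right|^3$ as $\tau\to\rho$. Hence
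$$\left|\frac{\tau-\rho}{\tau-\bar\rho}\right|^2=\frac{|j|^{2/3}}{N}\left|\frac{F_2}{F_1}\right|^2.$$
As $2\sqrt3\,\Im\tau=|\tau-\bar\rho|^2-|\tau-\rho|^2$, the function $e^{-\ghyp/6}=4\pi\Im\tau\,|\eta|^4$ is a constant multiple of $|F_1|^2-|z|^{2/3}|F_2|^2/N$ near $z=0$. Both are real analytic on $0<|z|<1728$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:approx}}

Put $K=F_2/F_1$, $t=|w|^2$ and $y=t|K(x)|^2$. Lemma~\ref{l:hyper} says that for $|w|<12$,
\begin{equation}\label{e:G}
\Big(1+\frac1N\Big)G(w)=\frac1{2N}-2N\log|F_1(x)|-N\log\Big(1-\frac yN\Big).
\end{equation}
Suppose that $|w|\le4$, so that $|x|\le1/27$. Bounding the tails of the series by geometric series gives
$$\log F_1=\frac{x}{96}+O^*(0.0039|x|^2),\qquad K=1+\frac{23}{192}x+O^*(0.059|x|^2).$$
Thus, with $\varepsilon_0=N/82944=0.0462628\ldots$ and $\gamma=23/165888$,
\begin{equation}\label{e:expansions}
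\begin{aligned}
2N\log|F_1|&=\varepsilon_0\Re z+O^*(1.01\cdot10^{-5}t^3),\\
|K|^2&=1+\gamma\Re z+O^*(4.7\cdot10^{-8}t^3).
\end{aligned}
\end{equation}

\emph{Parts 1 and 2.} For $t\le4$, the second of these estimates gives
$$-N\log\Big(1-\frac yN\Big)=t+\gamma t\Re z+\frac{t^2}{2N}+O^*(3\cdot10^{-7}t^3).$$
Define $t_*$ by $\gamma t_*=\varepsilon_0-\varepsilon(1+1/N)$, so that $1.087<t_*<1.089$. By \eqref{e:G},
$$\Big(1+\frac1N\Big)(G-V)=\frac{(t-1)^2}{2N}+O^*(e(|w|)),\qquad e(r):=\gamma|r^2-t_*|r^3+1.04\cdot10^{-5}r^6.$$
For $r^2\le t_*$ we have $e(r)<4.6\cdot10^{-5}$. For $r^2\ge t_*$ the function $e$ is increasing and convex, and
$$e(1.12)<5.4\cdot10^{-5},\qquad e(1.13)<6\cdot10^{-5},\qquad e(2)<0.0039.$$
Part 2 follows by convexity. Part 1 follows because $(t-1)^2/(2N)<10^{-5}$ when $0.9\le|w|\le1.13$.

\emph{Part 3.} For $2\le|w|\le4$, \eqref{e:G} and \eqref{e:expansions} give $G\ge0.99|w|^2-0.047|w|^3$. This exceeds $1.98+2.3\log|w|$ at $|w|=2$, and the difference increases on $[2,4]$. We also get $G>12$ on $|w|=4$.

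For $|w|\ge4$, write $w^3=j(\tau)$ with $\tau$ in the standard fundamental domain, and put $Y=\Im\tau$. Suppose first that $Y\ge1$. The product formula for $\Delta$ and the inequality $\ghyp(0)<-8.985$ give
$$\ghyp(w^3)-\ghyp(0)\ge2\pi Y-6\log(4\pi Y)-0.045+8.985\ge0.037+0.28(Y-1).$$
Hence $G(w)\ge23+170(Y-1)$. The Fourier coefficients of $j$ are positive, so $|j(\tau)|\le1728e^{2\pi(Y-1)}$. Therefore
$$1.98+2.3\log|w|\le7.7+4.9(Y-1)\le G(w).$$

If $Y\le1$, then $|w|\le12$ by \cite[Lemma~7.4]{BMR}, so it suffices to show that $G>12$ on $|w|\ge4$. On $\C\setminus\{0,1728\}$ the function $\ghyp$ is smooth and, by a result of Masser, has no critical points \cite[Lemmas~2.5 and~2.6]{BMR}. So the minimum of $G$ on $|w|\ge4$ is attained where $|w|=4$ or where $w^3=1728$. In both cases $G>12$.

\emph{Part 4.} Put $k(w)=wK(w^3/1728)$. By \eqref{e:G},
$$\partial_w\partial_{\bar w}G\le\frac{|k'|^2}{(1-|k|^2/N)^2}.$$
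For $|x|\le1/64$ we have $|K|\le1.002$ and $|K'/K|\le|F_1'/F_1|+|F_2'/F_2|\le0.15$. Hence $|k'|=|K+3xK'|\le1.01$ and $|k|^2\le9.04$, and the claim follows. \qed

\subsection{The height in terms of cube roots}

For a nonzero algebraic number $\alpha$, with $d$ and $a$ as in \eqref{e:height}, put
$$n:=3d,\qquad\delta:=\frac{\log a}{n},\qquad D:=3|\disc P_\alpha|^{1/d},\qquad\widetilde P(w):=P_\alpha(w^3).$$
The roots $w_1,\dots,w_n$ of $\widetilde P$ are simple. Write $\langle f\rangle=\frac1n\sum_if(w_i)$. By \eqref{e:height},
\begin{equation}\label{e:hh}
\hh(\alpha)=\langle G\rangle+\frac{\delta}{4A_1}\ge\langle G\rangle+1918\,\delta.
\end{equation}
If $Q\in\Z[w]$ vanishes at no $w_i$, then its resultant with $\widetilde P$ is a nonzero integer, so
\begin{equation}\label{e:res}
\langle\log|Q|\rangle\ge-\delta\deg Q.
\end{equation}
From $\widetilde P'(w)=3w^2P_\alpha'(w^3)$ and $|\disc P_\alpha|=a^{d-2}\prod_{P_\alpha(z)=0}|P_\alpha'(z)|$ we get
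\begin{equation}\label{e:disc}
\langle\log|\widetilde P'|\rangle\ge\log D-n\delta.
\end{equation}
Finally, let $\mu$ and $\phi$ be the functions of M\"obius and Euler. Part 1 of Proposition~\ref{p:approx} gives
\begin{equation}\label{e:unity}
\hh(\zeta_k)=1-\varepsilon\frac{\mu(k)}{\phi(k)}+O^*(7\cdot10^{-5})\qquad(k\ge1).
\end{equation}

\section{Estimating the essential minimum from below}\label{s:lower}

In this section we prove the following.

\begin{prop}\label{p:lower}
We have $\lambda\ge0.9917$.
\end{prop}

For compactly supported signed measures on the $w$-plane, put
$$U^\nu(w)=\int\log|w-w'|\dd\nu(w'),\qquad I(\nu,\nu')=\int U^\nu\dd\nu',\qquad I(\nu)=I(\nu,\nu).$$
If $\nu$ has total mass zero and $|\nu|$ has finite energy, then $I(\nu)\le0$; see \cite[Lemma~I.1.8]{ST}.

\subsection{The potential of a hypotrochoid}

Put $R=\sqrt{1.085}$, $b=\frac32\varepsilon R^2$ and $\varphi(\xi)=R\xi+b\xi^{-2}$. Since $2b<R$, the map $\varphi$ is injective on $|\xi|\ge1$. Let $\Omega$ be the bounded domain enclosed by the image of the unit circle. It is contained in $|w|\le1.12$. This domain is familiar from the normal matrix model with cubic potential \cite{EF}.

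Let $\sigma_\Omega$ be $1/\pi$ times the area measure on $\Omega$. Its mass is $T:=R^2-2b^2$. Put
$$C:=R^2-b^2-2T\log R,\qquad E:=V-C-2U^{\sigma_\Omega}.$$

\begin{lemm}\label{l:droplet}
We have $E\ge0$ on $|w|\le2$, and
\begin{equation}\label{e:pointwise}
G\ge C+2U^{\sigma_\Omega}-7\cdot10^{-5}\quad\text{on }\C.
\end{equation}
Moreover,
\begin{equation}\label{e:energy}
CT+I(\sigma_\Omega)=\tfrac34R^4-\tfrac73R^2b^2+\tfrac32b^4-T^2\log R>0.8216874.
\end{equation}
\end{lemm}

\begin{proof}
For $w=\varphi(\xi)$ with $|\xi|\ge1$, put $S(w)=R/\xi+b\xi^2-\frac32\varepsilon w^2$. By the choice of $b$, this holomorphic function vanishes at infinity. On $\partial\Omega$ we have $\bar w=\frac32\varepsilon w^2+S(w)$. The Cauchy--Pompeiu formula then shows that $2\partial_wU^{\sigma_\Omega}$ equals $\bar w-\frac32\varepsilon w^2=\partial_wV$ in $\Omega$, and equals $S$ outside $\Omega$.

In particular $E$ is constant on $\overline\Omega$. The mean of $V\circ\varphi$ over the unit circle is $R^2+b^2-3\varepsilon R^2b=R^2-b^2$, and the mean of $U^{\sigma_\Omega}\circ\varphi$ is $T\log R$. So this constant is zero.

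Outside $\Omega$ we have $\partial_wE=\bar w-R/\xi-b\xi^2$. For $\xi=re^{i\theta}$ with $1\le r\le2$, this gives
\begin{align*}
r\frac{\partial}{\partial r}E(\varphi(\xi))&=2(r^2-1)\Re\Big[\big(R-b(r+r^{-1})e^{3i\theta}\big)\big(R-2br^{-3}e^{-3i\theta}\big)\Big]\\
&\ge2(r^2-1)(R-2.5b)(R-2b)\ge1.5(r^2-1).
\end{align*}
Hence $E(\varphi(\xi))\ge(r-1)^2$. Now $|\varphi(\xi)|\le1.12+1.05(r-1)$, and $|\varphi(\xi)|>2$ for $r\ge2$. Therefore $E(w)\ge\frac12(|w|-1.12)_+^2$ for $|w|\le2$.

Since $0.0044\,s\le\frac12s^2+10^{-5}$ for all $s$, part 2 of Proposition~\ref{p:approx} gives \eqref{e:pointwise} for $|w|\le2$. For $|w|\ge2$ it follows from part 3, because
$$C+2U^{\sigma_\Omega}(w)\le0.992+2.15\log(|w|+1.12)\le1.95+2.15\log|w|.$$

Finally, Green's formula gives
$$\int|w|^2\dd\sigma_\Omega=\tfrac12R^4-R^2b^2-b^4,\qquad\int w^3\dd\sigma_\Omega=R^4b-3R^2b^3.$$
As $E=0$ on $\Omega$, we have $2I(\sigma_\Omega)=\int V\dd\sigma_\Omega-CT$, and \eqref{e:energy} follows.
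\end{proof}

\subsection{Proof of Proposition~\ref{p:lower}}

Consider the following polynomials $Q_k$ and parameters $t_k$. In the table, $n_k$ is the degree of $Q_k$, $V_k$ is the mean of $V$ over its roots, $D_k=|\disc Q_k|^{1/n_k}$, and
$$L_k:=n_kt_kV_k+n_kt_k^2\left(\tfrac34-\tfrac12\log(D_k^2t_k)\right).$$
\begin{center}
\begin{tabular}{c|cccccc}
$k$&$Q_k$&$n_k$&$t_k$&$V_k$&$D_k^2$&$L_k\le$\\ \hline
0&$w$&1&0.875&0&1&0.6253363\\
1&$w^3-1$&3&0.0116&0.9539&9&0.0339546\\
2&$\Phi_6(w^3)$&6&0.0049&0.97695&27&0.0289761\\
3&$\Phi_{10}(w^3)$&12&0.001&0.988475&$45\sqrt5$&0.0118845
\end{tabular}
\end{center}
Let $\sigma_k$ be the sum, over the roots of $Q_k$, of $1/\pi$ times the area measure on the disk of radius $\sqrt{t_k}$ about the root. Consider the signed measure $\nu=\sigma_\Omega-\sum_k\sigma_k$. Its mass is
$$m=T-\sum_kn_kt_k=0.1225416\ldots$$

One disk of mass $t$ has energy $t^2(\frac12\log t-\frac14)$. By subharmonicity and the integrality of resultants,
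$$U^{\sigma_k}\ge t_k\log|Q_k|,\qquad I(\sigma_k)\ge n_kt_k^2\left(\tfrac12\log(D_k^2t_k)-\tfrac14\right),\qquad I(\sigma_k,\sigma_l)\ge0\quad(k\ne l).$$
Since $E\ge0$ on all the disks,
$$2I(\sigma_\Omega,\sigma_k)\le\int(V-C)\dd\sigma_k=n_kt_k\left(V_k+\tfrac12t_k-C\right).$$
Expanding $I(\nu)$ and using \eqref{e:energy}, we obtain
\begin{equation}\label{e:value}
Cm+I(\nu)\ge CT+I(\sigma_\Omega)-\sum_kL_k>0.1215359>0.99177\,m.
\end{equation}

Now let $\alpha$ have degree $d>4$. Averaging \eqref{e:pointwise} over the $w_i$ and using \eqref{e:res} gives
\begin{equation}\label{e:average}
\langle G\rangle\ge C+2\langle U^\nu\rangle-2(T-m)\delta-7\cdot10^{-5}.
\end{equation}
Let $\omega$ be the mean of the uniform probability measures on the circles of radius $1/n$ about the $w_i$. By \eqref{e:disc} we have $\sum_{i\ne l}\log|w_i-w_l|\ge-2n^2\delta$, so $I(\omega)\ge-2\delta-\frac{\log n}{n}$. The inequality $I(m\omega-\nu)\le0$ reads
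$$2\int U^\nu\dd\omega\ge\frac{I(\nu)}m+mI(\omega).$$
The function $U^\nu$ is Lipschitz on $\C$, because $\nu$ has bounded density and compact support. Hence $2\langle U^\nu\rangle\ge I(\nu)/m-2m\delta-o(1)$, uniformly as $d\to\infty$. Together with \eqref{e:hh}, \eqref{e:value} and \eqref{e:average}, this yields
$$\hh(\alpha)\ge0.9917+(1918-2T)\delta-o(1)\ge0.9917-o(1).$$
By the Northcott property of $\Fh$, the degree tends to infinity along any infinite set of bounded height. So $\lambda\ge0.9917$. \qed

\section{Estimating the essential minimum from above}\label{s:upper}

In this section we prove the following.

\begin{prop}\label{p:upper}
We have $\lambda\le0.99357$.
\end{prop}

The functions $G$ and $V$ depend only on $z=w^3$, and we now regard them also as functions of $z$. Thus $V=|z|^{2/3}-\varepsilon\Re z$. Call a nonzero finite positive measure $\omega$ on the $z$-plane \emph{admissible} if it has compact support, is invariant under complex conjugation, and satisfies $\int\log|Q|\dd\omega\ge0$ for every nonzero $Q\in\Z[z]$. It is enough to test irreducible nonconstant $Q$.

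\begin{Thm}[Smith \cite{Smi}; Orloski and Sardari {\cite[Theorem~1.2]{OS}}]
Every admissible probability measure is the weak limit of the uniform measures on a sequence of distinct Galois orbits of algebraic integers, all contained in one compact set.
\end{Thm}

Since $G$ is continuous, it follows as in \cite{BMQS} that every admissible $\omega$ satisfies
\begin{equation}\label{e:admissible}
\lambda\,\omega(\C)\le\int G\dd\omega.
\end{equation}
We build $\omega$ from pieces, each of which violates the required inequality for at most one irreducible $Q$. Balancing such pieces against one another is in the spirit of Cantor's capacity theory \cite{Can}. Polynomials of small height were used for upper bounds by Doche \cite{Doc}, in the case of the Zhang--Zagier height.

\subsection{Measures attached to $\infty$, $0$ and $1$}

Let $\omega_\infty$ be the image of the Haar probability measure on $|\xi|=1$ under the map $z=(1.03\,\xi+0.0734\,\xi^{-2})^3$. By Jensen's formula at $\xi=\infty$,
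\begin{equation}\label{e:infinity}
\int\log|Q|\dd\omega_\infty\ge3\log(1.03)\deg Q
\end{equation}
for every nonzero $Q\in\Z[z]$. Also,
$$\int V\dd\omega_\infty=1.03^2+0.0734^2-3\varepsilon\cdot1.03^2\cdot0.0734<1.05552.$$

Next put $c=1.036^{-3}=0.899333\ldots$ and
$$p(\xi)=0.938+0.098\,\frac{1-c^2}{1-c\xi},\qquad f_0(\xi)=\xi p(\xi)^3,$$
$$f_1(\xi)=f_0\Big(\frac{\xi+c}{1+c\xi}\Big)=\frac{\xi+c}{1+c\xi}\,(1.036+0.098\,c\xi)^3.$$
These functions are holomorphic on the closed unit disk, and
$$f_0(0)=f_1(-c)=0,\qquad f_0(c)=f_1(0)=1.$$
Let $\omega_0$ and $\omega_1$ be the images of the Haar measure under $f_0$ and $f_1$. By Jensen's formula, $\int\log|Q|\dd\omega_k\ge\log|Q(k)|\ge0$ whenever $Q\in\Z[z]$ and $Q(k)\ne0$. We have
$$f_0'(0)=p(0)^3,\qquad f_1'(0)=\frac{1-c^2}{c}+\frac{3\cdot0.098\,c}{1.036}=0.4678\ldots,$$
so Jensen's formula also gives
\begin{equation}\label{e:matrix}
\begin{aligned}
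\int\log|z|\dd\omega_0&\ge\log f_0'(0)>-0.13268,&\quad\int\log|z-1|\dd\omega_0&\ge-\log c>0.1061,\\
\int\log|z|\dd\omega_1&\ge-\log c>0.1061,&\int\log|z-1|\dd\omega_1&\ge\log f_1'(0)>-0.76.
\end{aligned}
\end{equation}
By Parseval's identity and the mean value property,
\begin{align*}
\int V\dd\omega_0&=p(0)^2+0.098^2c^2(1-c^2)<0.91684,\\
\int V\dd\omega_1&=1.036^2+0.098^2c^2-\varepsilon<1.03497.
\end{align*}
On the supports of $\omega_\infty$, $\omega_0$ and $\omega_1$ we have $0.94\le|w|\le1.13$.

\subsection{Measures attached to Galois orbits}

Besides $P_8$, we use
$$P_9(z):=z^9-2z^8+2z^7-z^6+z^4-z^3+z^2-z+1.$$
Both polynomials are irreducible modulo $2$, hence over $\Q$. One computes
$$|\disc P_8|=1925093,\qquad|\disc P_9|>5.2\cdot10^7.$$
Their roots lie within $3\cdot10^{-5}$ of the following points, as can be checked by substitution and Rouch\'e's theorem. The identities $(z+1)P_8=1+z^6(z^3-z^2+1)$ and $(z+1)P_9=1+z^5(z^5-z^4+z^2-z+1)$ shorten the computation.
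\begin{center}
\begin{tabular}{r|r}
\multicolumn{1}{c|}{$P_8$}&\multicolumn{1}{c}{$P_9$}\\ \hline
$0.97170\pm0.45804\,i$&$1.03776\pm0.42170\,i$\\
$0.77973\pm0.85548\,i$&$0.74533\pm0.74065\,i$\\
$-0.04654\pm0.88987\,i$&$0.12440\pm1.02248\,i$\\
$-0.70488\pm0.56363\,i$&$-0.42374\pm0.72365\,i$\\
&$-0.96750$
\end{tabular}
\end{center}

To each polynomial $P$ in the next table we assign a weight $s_P$. We put
$$D_P=3|\disc P|^{1/\deg P},\qquad r_P=D_P^{-1}e^{-\deg P/s_P},$$
and denote by $V_P$ the mean of $V$ over the roots of $P$.
\begin{center}
\begin{tabular}{c|ccccc}
$P$&$\Phi_6$&$\Phi_{10}$&$\Phi_{14}$&$P_8$&$P_9$\\ \hline
$s_P$&2&5&5&16&15\\
$D_P^2\ge$&27&100.6&230.5&335.2&466.5\\
$r_P^2\le$&0.00502&0.00201&0.00040&0.00110&0.00065\\
$V_P\le$&0.97695&0.98848&0.99232&0.99132&0.99211
\end{tabular}
\end{center}
The list of roots also gives $V_{P_8}>0.9912$. By part 1 of Proposition~\ref{p:approx},
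\begin{equation}\label{e:beta}
0.9911<\hh(\beta)<0.9914.
\end{equation}

Take the mean of the uniform probability measures on the circles of radius $r_P$ about the roots of $P(w^3)$, and let $\omega_P$ be its image in the $z$-plane. These circles lie in $0.9\le|w|\le1.13$, and
$$\int V\dd\omega_P=V_P+r_P^2.$$
By subharmonicity and \eqref{e:res}, $\int\log|Q|\dd\omega_P\ge0$ for every irreducible $Q\ne\pm P$. By Jensen's formula and \eqref{e:disc},
\begin{equation}\label{e:self}
s_P\int\log|P|\dd\omega_P\ge s_P\log(D_Pr_P)=-\deg P.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Consider the conjugation invariant measure
$$\omega:=11.28\,\omega_\infty+9.66\,\omega_0+2.66\,\omega_1+\sum_Ps_P\,\omega_P,$$
which has mass $66.6$. We check that it is admissible. Let $Q$ be irreducible and nonconstant. Since $11.28\cdot3\log1.03>1$, by \eqref{e:infinity} the first term contributes at least $\deg Q$ to $\int\log|Q|\dd\omega$.

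The other terms contribute nonnegative amounts, unless $\pm Q$ is $z$, $z-1$ or one of the five polynomials $P$. If $\pm Q=P$, the only negative contribution is bounded by \eqref{e:self}. For $Q=z$ and $Q=z-1$, \eqref{e:matrix} shows that the integral is at least
$$1-9.66\cdot0.13268+2.66\cdot0.1061>0\quad\text{and}\quad1+9.66\cdot0.1061-2.66\cdot0.76>0,$$
respectively. So $\omega$ is admissible.

Adding the bounds above gives $\int V\dd\omega<66.1661<0.9935\cdot66.6$. Part 1 of Proposition~\ref{p:approx} applies on the support of $\omega$, so \eqref{e:admissible} gives $\lambda\le0.9935+7\cdot10^{-5}$.
\end{proof}

\section{Faltings' height on abelian numbers}\label{s:abelian}

In this section we prove Theorem~\ref{t:abelian}. Its first sentence follows from parts 1 and 2, which we prove in turn.

\subsection{Roots of unity}

When $n$ is not squarefree, the first Fourier coefficient of $\ghyp$ on the unit circle does not contribute to $\Fh(\zeta_n)$. So we need the sign and size of every coefficient. Put $\vartheta=1/1728$.

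\begin{lemm}\label{l:fourier}
We have
$$\frac1{12}\ghyp(e^{i\theta})=\muab-\sum_{k\ge1}\ell_k\cos k\theta,\qquad\text{where}\qquad0.45\le96\,k^{3/2}\vartheta^{-k}\ell_k\le1.64.$$
\end{lemm}

\begin{proof}
For $k\ge1$,
$$\frac{(k+1)^{3/2}u_{k+1}}{k^{3/2}u_k}=\frac{(1+\frac1{12k})^2(1+\frac1k)^{1/2}}{1+\frac2{3k}},\qquad
\frac{(k+1)^{3/2}v_{k+1}}{k^{3/2}v_k}=\frac{(1+\frac5{12k})^2(1+\frac1k)^{1/2}}{1+\frac4{3k}}.$$
Use $s-s^2/2\le\log(1+s)\le s$ for $s\ge0$. The logarithm of the first ratio lies between $-\frac{37}{144k^2}$ and $\frac2{9k^2}$, and that of the second is at most $\frac8{9k^2}$. Summing over $k$, we get
$$0.65\le96\,k^{3/2}u_k\le1.45,\qquad96\,k^{3/2}v_k\le54.$$

By Lemma~\ref{l:hyper}, $\frac1{12}\ghyp(e^{i\theta})=\Fh(0)-\frac12\log\sum_{k\in\Z}c_{|k|}\vartheta^{|k|}e^{ik\theta}$, where
$$c_k=\sum_{l\ge0}\vartheta^{2l}\Big(u_lu_{l+k}-\frac{v_lv_{l+k}}N\Big).$$
We have $0.999\le c_0\le1$ and
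$$u_k-\frac{v_k}{N(1-\vartheta^2)}\le c_k\le\frac{u_k}{1-\vartheta^2}.$$
Hence $b_k:=c_k/c_0$ satisfies $0.63\le96\,k^{3/2}b_k\le1.46$ for $k\ge1$. The number $\ell_k$ is the coefficient of $e^{ik\theta}$ in $\log(1+X)$, where $X=\sum_{l\ne0}b_{|l|}\vartheta^{|l|}e^{il\theta}$.

Put $b_l'=b_{|l|}\vartheta^{|l|-l}$ for $l\ne0$. Then
$$\sum_{l\ne0}b_l'\le(1+\vartheta^2)\frac{1.46}{96}\sum_{l\ge1}l^{-3/2}<0.04.$$
The coefficient of $e^{ik\theta}$ in $X^m$ is $\vartheta^k\sum b_{l_1}'\cdots b_{l_m}'$, summed over $l_1+\dots+l_m=k$. In each term some index is at least $k/m$. So this coefficient is at most
$$\vartheta^k\cdot m\cdot\frac{1.46}{96}\Big(\frac mk\Big)^{3/2}0.04^{m-1}.$$
Expanding the logarithm gives
$$96\,k^{3/2}\left|\vartheta^{-k}\ell_k-b_k\right|\le1.46\sum_{m\ge2}m^{3/2}0.04^{m-1}<0.18,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abelian}, part 1]
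Write $n=rs$, where $r$ is the product of the primes dividing $n$. Since $\Phi_n(z)=\Phi_r(z^s)$, the sum of the $k$-th powers of the roots of $\Phi_n$ vanishes unless $s\mid k$. For $k=sl$ it equals $s\,T_r(l)$, where $T_r(l)$ is the sum of the $l$-th powers of the roots of $\Phi_r$. We have $T_r(1)=\mu(r)$ and $|T_r(l)|=\phi(\gcd(r,l))\le l$.

By Lemma~\ref{l:fourier},
$$\sum_{l\ge2}l\,\frac{\ell_{sl}}{\ell_s}\le\frac{1.64}{0.45}\sum_{l\ge2}\vartheta^{l-1}<0.003.$$
As $\phi(n)=s\,\phi(r)$, we conclude that
$$\Fh(\zeta_n)-\muab=-\frac1{\phi(r)}\sum_{l\ge1}\ell_{sl}T_r(l)=-\frac{\ell_s}{\phi(r)}\big(\mu(r)+O^*(0.003)\big).$$
This has the sign of $-\mu(r)$, and it tends to zero as $n\to\infty$.
\end{proof}

\subsection{The other abelian numbers}

The next inequality is modeled on the proof by H\"ohn and Skoruppa \cite{HS} of Schinzel's height bound for totally real numbers.

\begin{lemm}\label{l:aux}
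For $z\ne0$ with $|z|\ne1$,
$$G\ge1.009+0.558\log|z|+0.074\log\big||z|^2-1\big|+\varepsilon\log|z-1|.$$
\end{lemm}

\begin{proof}
Suppose first that $|z|\le3$, and put $s=\log|z|$. We have
$$-\Re z=\tfrac12\left(|z-1|^2-1-|z|^2\right)\ge\log|z-1|-\tfrac12|z|^2.$$
By part 2 of Proposition~\ref{p:approx}, it suffices to show that
$$f(s):=e^{2s/3}-\tfrac\varepsilon2e^{2s}-0.632\,s-0.074\log|2\sinh s|\ge1.013.$$
The function $f$ is convex on each of the intervals $(-\infty,0)$ and $(0,\log3]$. For $s_0=\log\frac{1+\sqrt5}2$ we have
$$f(s_0)>1.0137,\quad0<f'(s_0)<0.001,\qquad f(-s_0)>1.0208,\quad-0.001<f'(-s_0)<0.$$
The tangent lines at $\pm s_0$ give the required bound.

For $|z|\ge3$, the right-hand side in the lemma is at most $1.023+0.753\log|z|$. If $|z|\ge8$, this is smaller than $G$ by part 3 of Proposition~\ref{p:approx}. If $3\le|z|\le8$, then $G\ge|z|^{2/3}-\varepsilon|z|-0.004$. This exceeds $1.023+0.753\log|z|$ at $|z|=3$, and the difference increases on $[3,8]$.
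\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abelian}, part 2]
The mean of $G$ over the unit circle is at most $1.00007$, and $0.0089\,A_1>10^{-6}$. So it suffices to show that $\hh(\alpha)\ge1.009$.

Complex conjugation commutes with every automorphism of $\Qab$. Hence an automorphism sending $\alpha$ to $z$ sends $\alpha\bar\alpha$ to $|z|^2$.

If $\alpha\bar\alpha=1$, then all the conjugates of $\alpha$ lie on the unit circle, and the Weil height of $\alpha$ is $3\delta$. By the theorem of Amoroso and Dvornicich \cite{AD}, a nonzero element of $\Qab$ that is not a root of unity has Weil height at least $\frac1{12}\log5$. Then \eqref{e:hh} gives $\hh(\alpha)>80$.

If $\alpha\bar\alpha\ne1$, apply the product formula to the nonzero numbers $\alpha$, $\alpha-1$ and $\alpha\bar\alpha-1$. Bounding the finite places by the ultrametric inequality, we get
$$\langle\log|z|\rangle\ge-3\delta,\qquad\langle\log|z-1|\rangle\ge-3\delta,\qquad\big\langle\log\big||z|^2-1\big|\big\rangle\ge-6\delta.$$
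Lemma~\ref{l:aux} gives $\langle G\rangle\ge1.009-2.3\,\delta$, and \eqref{e:hh} finishes the proof.
\end{proof}

\section{Heights and discriminants}\label{s:disc}

In this section we apply the construction of Section~\ref{s:upper} to an arbitrary Galois orbit and deduce the remaining statements of the introduction. We keep the notation of Section~2.3.

\begin{lemm}\label{l:smoothing}
For every nonzero algebraic number $\alpha$ and every $r\in(0,1]$,
$$\lambda\le\hh(\alpha)-1915\,\delta+1.03\,r^2+\frac{2.3}{n}\log^+\frac1{Dr}.$$
\end{lemm}

\begin{proof}
We attach to each $w_i$ a probability measure $\sigma_i$ and a number $e_i\ge0$. If $|w_i|\le2$, let $\sigma_i$ be the uniform measure on the circle of radius $r$ about $w_i$, and put $e_i=0$. If $|w_i|>2$, let $\sigma_i$ be the harmonic measure of the unit circle seen from $w_i$, and put $e_i=\log|w_i|$. In both cases,
\begin{align*}
\int\log|w-w'|\dd\sigma_i(w)&\ge\log|w_i-w'|-e_i\qquad(w'\in\C),\\
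\int\log|w-w_i|\dd\sigma_i(w)&\ge\log r-e_i,\\
\int G\dd\sigma_i&\le G(w_i)+1.03\,r^2-2.3\,e_i.
\end{align*}
When $|w_i|\le2$, these follow from subharmonicity and part 4 of Proposition~\ref{p:approx}. When $|w_i|>2$, the first holds because $\log|1-w'/w|$ is subharmonic on $\{|w|>1\}\cup\{\infty\}$, and the second because $|w-w_i|>1$ on the unit circle. The third then follows from parts 1 and 3 of Proposition~\ref{p:approx}.

Let $\omega$ be the image of $\frac1n\sum_i\sigma_i$ in the $z$-plane, and put $\delta'=\delta+\frac1n\sum_ie_i$. By \eqref{e:res}, every irreducible $Q\ne\pm P_\alpha$ satisfies
$$\int\log|Q|\dd\omega\ge-3\delta'\deg Q.$$
By \eqref{e:disc},
$$\int\log|P_\alpha|\dd\omega\ge\log(Dr)-n\delta'.$$
Let $\omega'$ be the uniform probability measure on $|z|=1.07^3$. It satisfies $\int\log|Q|\dd\omega'\ge3\log(1.07)\deg Q$ and $\int G\dd\omega'\le1.145$. Define $s\ge0$ by
$$s\log1.07=\delta'+\frac1n\log^+\frac1{Dr}.$$
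Then $\omega+s\omega'$ is admissible. By \eqref{e:admissible} and Proposition~\ref{p:lower},
\begin{align*}
\lambda&\le\int G\dd\omega+(1.145-\lambda)s\le\int G\dd\omega+2.3\,s\log1.07\\
&\le\langle G\rangle+1.03\,r^2+2.3\,\delta+\frac{2.3}n\log^+\frac1{Dr}.
\end{align*}
The lemma now follows from \eqref{e:hh}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:disc}]
Taking $r=1/D$ in Lemma~\ref{l:smoothing} gives
\begin{equation}\label{e:B}
\hh(\alpha)\ge\lambda-1.03\,D^{-2}.
\end{equation}
It remains to note that $1.03\,A_1/9<1.5\cdot10^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:lower} and~\ref{p:upper} say that $0.9917\le\lambda\le0.99357$. This gives the bounds for $\muess=A_0+A_1\lambda$. The chain of inequalities follows from $\hh(0)=1/(2N+2)$, \eqref{e:unity} and \eqref{e:beta}.

For the last assertion, note that $\hh(\zeta_6)\le0.97702$ and $0.00048\,A_1>6\cdot10^{-8}$. So it suffices to show that $\hh(\alpha)\ge0.9775$ for $\alpha\ne0,1,\zeta_6^{\pm1}$. If $d\le2$, then $\alpha\in\Qab$, and this follows from \eqref{e:unity} and part 2 of Theorem~\ref{t:abelian}.

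Suppose that $d\ge3$. The discriminant of $P_\alpha$ is a multiple of that of $\Q(\alpha)$. The smallest absolute discriminants of cubic and quartic fields are $23$ and $117$. For $d\ge5$, Minkowski's bound gives
$$|\disc P_\alpha|^{1/d}\ge\frac\pi4\,d^2(d!)^{-2/d}>2.89.$$
In all cases $D^2\ge9\cdot23^{2/3}>72.7$. By \eqref{e:B}, $\hh(\alpha)\ge0.9917-1.03/72.7>0.9775$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:consequences}]
The only integers $k$ with $\mu(k)=1$ and $\phi(k)<8$ are $1$, $6$, $10$ and $14$. For every other $k$, \eqref{e:unity} and Proposition~\ref{p:upper} give
$$\hh(\zeta_k)\ge1-\frac\varepsilon8-7\cdot10^{-5}>0.994>\lambda.$$

Now suppose that $\hh(\alpha)\le\lambda$ and that $\alpha$ is not an algebraic integer, so that $n\delta\ge\log2$. Lemma~\ref{l:smoothing} with $r=n^{-1/2}$ gives
$$1915\log2\le1.03+1.15\log n.$$
Hence $\log n>1153$, and $d=n/3>10^{500}$.
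\end{proof}

\end{document}
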